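\documentclass[11pt]{llncs}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\reg}{\mathsf{Reg}}
\newcommand{\age}{\mathsf{age}}
\newcommand{\safe}{\mathsf{Safe}}
\newcommand{\parity}{\mathsf{Parity}}
\newcommand{\td}{\mathsf{Timediv}}
\newcommand{\blameless}{\mathsf{Blameless}}
\newcommand{\tdb}{\mathsf{TimeDivBl}_1}
\newcommand{\sure}{\mathsf{Sure}_1}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\title{Synthesis of Memory-Optimal Real-Time Controllers\\ for Safety and Parity Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine how much memory a real-time controller needs if it may not block time and has no clock of its own. The model is that of concurrent two-player \emph{timed automaton games}. For safety objectives the best previous bound was $3+\lg(|C|+1)$ bits, where $C$ is the set of clocks. We prove that \emph{no memory} is needed: there is a pure memoryless winning strategy that selects its action and target region from the current region and one comparison with $1/2$. For \emph{region} controllers, which cannot use this comparison, one bit suffices. The bit is unnecessary with one clock, and necessary from two clocks on, even with randomization. For parity objectives with priorities $0,\dots,d$, where pure strategies can require infinite memory, we construct randomized strategies that win almost surely with $\lfloor d/2\rfloor+1$ memory states, whatever the number of clocks. This number is optimal already for one clock.
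\end{abstract}

\section{Introduction}

A real-time controller decides which action to take and when to take it. Its synthesis is commonly modeled as a game on a timed automaton~\cite{AD94} between player~1, the controller, and player~2, the plant. On a finite graph, a controller that only has to keep the plant in a safe set needs no memory. We ask whether the same holds in real time.

The difficulty is \emph{time divergence}: a strategy may avoid all bad states by making infinitely many moves in bounded time. Such zeno solutions can be excluded (1)~by sampling time at a fixed rate~\cite{HK99}; (2)~by admitting only automata in which every cycle consumes time~\cite{AMPS98}; or (3)~by requiring strategies to be \emph{receptive}, which means that if time converges, then only finitely many moves of the controller are carried out~\cite{AH97,AFHMS03,HP06}. The first approach changes the semantics and the second restricts the models, so we follow the third. Its standard solution adds a clock for global time~\cite{AFHMS03,CHP11}, and more recent work does the same~\cite{MRS22,GHRR25}. The resulting controller must store a real number that is not part of the state of the plant.

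Chatterjee, Henzinger and Prabhu~\cite{CHP08} showed that this clock can be avoided. Pure finite-memory strategies suffice for safety. For parity objectives pure strategies can require infinite memory, but randomized finite-memory strategies suffice. Chatterjee and Prabhu~\cite{CP11} bounded the memory for safety by $3|C|+1+\lg(|C|+1)$ bits, where $C$ is the set of clocks, and gave a game in which pure region strategies need memory. Their journal version~\cite{CP13} lowers the bound to $3+\lg(|C|+1)$ bits, which is the best bound we know of. The factor $|C|+1$ in the number of memory states of~\cite{CP11} arises because each clock contributes a recurring obligation to be reset.

\head{Contributions.}
We obtain the following bounds on the number of memory states. Each is optimal.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l@{\quad}l}
\hline
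Objective & Strategies & Previously & This paper & Theorems\\
\hline
safety & pure & $8(|C|+1)$ \cite{CP13} & $1$ & \ref{thm:safety}\\
safety & region & $O(|C|)$ \cite{CP11,CP13} & $2$ (and $1$ if $|C|\le 1$) & \ref{thm:safety}, \ref{thm:regionlower}\\
parity, priorities $0,\dots,d$ & randomized & finite \cite{CHP08} & $\lfloor d/2\rfloor+1$ & \ref{thm:parity}, \ref{thm:paritylower}\\
\hline
\end{tabular}
\end{center}
The safety strategies win surely and the parity strategies win almost surely. In particular, co-B\"uchi objectives need no memory and B\"uchi objectives need exactly one bit. Both lower bounds allow arbitrary randomization over delays and actions.

The proofs rest on two observations. First, the clock values already record the order of the last resets, like a latest appearance record~\cite{GH82}. The obligations of all the clocks can therefore be replaced by one obligation for the \emph{oldest} clock. Second, the controller needs a single flag to alternate between letting time pass and resetting that clock, and it still wins when the flag is set by an \emph{adversary}, subject to a mild rule. The flag can then be read off the clock values and need not be stored.

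Several ingredients come from earlier work. Inferring divergence from resets goes back to~\cite{AD94}. Spoiling with geometrically decreasing delays, and pushing a clock beyond $1/2$, are used in~\cite{CP11}, where one particular game is also won by a memoryless comparison with $1/2$. Uniformly random delays are from~\cite{CHP08}. Recording the largest priority between two ticks is a standard device (see~\cite{AFHMS03,CHP11}), as is the use of Rabin automata as memory (see~\cite{Cas22}). Tight memory bounds for untimed Muller games are given in~\cite{DJW97} and, for randomized strategies, in~\cite{Hor09}.

\section{Timed Games}

\subsection{Timed Automaton Games}
We recall the model of~\cite{AFHMS03} in the form used in~\cite{CP11}. We refer to player~1 as ``she'' and to player~2 as ``he''.

\head{States and moves.}
A \emph{timed automaton game} $\A=\langle L,C,A_1,A_2,E,\gamma\rangle$ has finite sets of locations $L$, clocks $C$ and edges $E$, disjoint action sets $A_1,A_2$, and an invariant $\gamma(l)$ for each location $l$. An edge has a source, an action, a guard, a destination and a set of clocks that it resets. Guards and invariants are boolean combinations of comparisons of a clock with a natural number. Distinct edges with the same source and action have disjoint guards.

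A \emph{state} $s$ is a location together with a valuation $C\to\mathbb{R}_{\ge0}$ that satisfies its invariant. We write $S$ for the set of states, and $s+\Delta$ for the result of adding $\Delta$ to all clocks. A \emph{move} of player~$i$ at $s$ is a pair $\langle\Delta,a\rangle$ with $\Delta\geq0$ such that the invariant holds throughout the delay $\Delta$, and either $a=\bot_i$, or $a\in A_i$ labels an edge that is enabled at $s+\Delta$ and leads to a state. The move leads to $s+\Delta$ in the first case, and along the edge in the second.

\head{Runs.}
In each round the players simultaneously propose moves. The move with the smaller delay is executed, and a \emph{scheduler} breaks ties. Player~$i$ is \emph{blamed} for the round if the delay of player~$i$ is at most that of the opponent and the next state is the one to which the move of player~$i$ leads. A \emph{run} is an infinite sequence of rounds. We always write $s_0,s_1,\dots$ for its states and $t_n$ for the duration of round $n$, which leads from $s_n$ to $s_{n+1}$. The run is \emph{divergent} if $\sum_n t_n=\infty$, and \emph{convergent} otherwise. Let $\td$ be the set of divergent runs, and $\blameless_i$ the set of runs in which player~$i$ is blamed finitely often.

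\head{Clock regions.}
For each clock $x$ fix an integer $c_x\ge0$ that is at least every constant compared with $x$. Our results hold for every such choice. The clock $x$ is \emph{active} if its value is at most $c_x$. Two location--valuation pairs lie in the same \emph{region} if they have the same location and the same active clocks, and if the active clocks agree on their integer parts, on which fractional parts vanish, and on the order of the fractional parts. The region of $s$ is $\reg(s)$.

We use the following facts from~\cite{AD94}. There are finitely many regions. The sequence of regions met as time passes from $s$ depends only on $R=\reg(s)$. Whether $\langle\Delta,a\rangle$ is a move at $s$, and the region to which it leads, depend only on $R$, on $Q=\reg(s+\Delta)$ and on $a$. We call $\langle Q,a\rangle$ a \emph{region move} at $R$ with \emph{target} $Q$, and say that $\langle\Delta,a\rangle$ \emph{realizes} it. Every region move at $R$ can be realized at every state of $R$, and the targets at $R$ are linearly ordered from earlier to later.

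\head{Objectives.}
For a union of regions $Y\subseteq S$, the objective $\safe(Y)$ consists of the runs with $s_n\in Y$ for all $n$. For $\Omega:L\to\{0,\dots,d\}$, the objective $\parity(\Omega)$ consists of the runs in which the largest priority seen infinitely often is even. For an objective $\Phi$ let
\[
\tdb(\Phi)=(\td\cap\Phi)\cup(\blameless_1\setminus\td).
\]

\subsection{Strategies and Winning Sets}

\head{Strategies.}
A \emph{strategy} maps each finite run, measurably, to a distribution over the available moves. It is \emph{pure} if it never randomizes. The players randomize independently. A player-1 strategy \emph{enforces} $\Phi$ from $s$ if every run from $s$ that is consistent with it lies in $\Phi$. It \emph{almost surely enforces} $\Phi$ if $\Phi$ has probability~1 against every player-2 strategy and every scheduler.

\head{Receptive strategies.}
A strategy of player~$i$ is \emph{receptive} if all runs consistent with it, from all states, lie in $\td\cup\blameless_i$. The game is \emph{well-formed} if both players have receptive strategies. A game without invariants is well-formed, because always proposing $\langle1,\bot_i\rangle$ is receptive. A receptive player-1 strategy is \emph{winning} for $\Phi$ from $s$ if all its outcomes against receptive player-2 strategies lie in $\Phi$. The set of states with such a strategy is $\sure(\Phi)$.

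\begin{lemma}[Winning against arbitrary opponents~\cite{HP06,CP11}]\label{lem:enforce}
Let $\A$ be well-formed.
\begin{enumerate}
\item We have $s\in\sure(\parity(\Omega))$ iff player~1 can enforce $\tdb(\parity(\Omega))$ from $s$.
\item A receptive strategy that is winning for $\safe(Y)$ from $s$ enforces $\safe(Y)\cap(\td\cup\blameless_1)$ from $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part is a theorem of~\cite{HP06}, quoted as Theorem~1 in~\cite{CP11}. For the second, suppose a finite run consistent with the strategy leaves $Y$. Player~2 can follow this finite run and then switch to a receptive strategy. The combined strategy is receptive and refutes winning.\qed
\end{proof}

\head{Memory.}
A \emph{finite-memory strategy} has a finite set $M$ of memory states, one of them initial. The distribution of its move depends on the memory state and on the current state of $\A$. After each round the memory is updated by a function of the old memory state, the two proposed moves, and the old and new states of $\A$. The strategy is \emph{memoryless} if $|M|=1$. It is then a function of the current state of $\A$ alone.

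A \emph{region controller} is a finite-memory strategy such that (1)~the distribution of its region move depends only on the memory state and the current region; and (2)~its update depends only on the memory state, the old and new regions, and whether player~1 was blamed. As in~\cite{CP11}, the delay that realizes a region move may depend on the clock values. The region strategies constructed in~\cite{CP11} also observe blame, which is a component of the enlarged state there. Remark~\ref{rem:blame} shows that this observation is indispensable.

\section{Pure Memoryless Receptive Strategies for Safety Objectives}

In this section we reduce $\A$ to a finite game with at most two positions per region and with no additional clock. We carry out the reduction for a safety and a parity objective together, so that it can be used again in Section~\ref{sec:parity}.

\subsection{Inferring Time Divergence from the Oldest Clock}

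\head{Age and renewals.}
Let $\age(s)$ be the largest value of an active clock in $s$, and $0$ if no clock is active. The active clocks with this value are the \emph{oldest} clocks. The region of $s$ determines the oldest clocks, whether $\age(s)=0$, and whether $\age(s)<1$.

Round $n$ is a \emph{renewal} if $\age(s_n)=0$, or if some oldest clock of $s_n$ is zero or inactive in $s_{n+1}$. This depends only on $\reg(s_n)$ and $\reg(s_{n+1})$. In any other round the oldest clocks stay active and are not reset, while an inactive clock can become active only with value $0$. Hence
\begin{equation}\label{eq:age}
\age(s_{n+1})=\age(s_n)+t_n\qquad\text{if round $n$ is not a renewal.}
\end{equation}

\begin{lemma}[Renewals and divergence]\label{lem:age}
\begin{enumerate}
\item A divergent run has infinitely many renewals.
\item If a run has infinitely many renewals, and $\age(s_n)+t_n\ge1/2$ for infinitely many $n$, then it is divergent.
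\end{enumerate}
\end{lemma}
\begin{proof}
The age is bounded, so the first part follows from~\eqref{eq:age}.

For the second part, consider a convergent run. A clock that is reset infinitely often tends to $0$, since its value is bounded by ever later tails of $\sum_n t_n$. Every other clock is eventually nondecreasing, so from some point on it is always inactive, always zero, or always active and positive. Let $K$ be the set of eventually nondecreasing clocks of the last kind. If $K=\emptyset$, then $\age(s_n)+t_n\to0$. If $K\ne\emptyset$, then for large $n$ the age is positive and all oldest clocks belong to $K$, so round $n$ is not a renewal. In both cases one of the hypotheses fails.\qed
\end{proof}

\head{Instant, short and long moves.}
A region $R$ is \emph{young} if its states have age less than~$1$. Let $R$ be young and $s\in R$. No active clock reaches $1$ during a delay smaller than $1-\age(s)$. So all $s+\Delta$ with $0<\Delta<1-\age(s)$ lie in one region $R^+$, which depends only on $R$. If no clock is zero in $R$, then $R^+=R$. Otherwise $R^+$ is the immediate time successor of $R$.

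A region move at a young region $R$ is \emph{short} if its target is $R^+$, and \emph{instant} if its target is $R$ and $R\ne R^+$. All other region moves, including all those at regions that are not young, are \emph{long}. We use the same words for their realizations. At a state $s$:
\begin{itemize}
\item an instant move has delay $0$;
\item a short region move can be realized with any delay in $(0,1-\age(s))$;
\item the delay $\Delta$ of a long move satisfies $\age(s)+\Delta\ge1$.
\end{itemize}
For $s$ in a young region put $\mu(s)=(1-\age(s))/2$. This delay realizes every short region move, and $\age(s)+\mu(s)\ge1/2$.

\subsection{A Finite Game with an Adversarial Flag}

\head{The flag game.}
Fix $Y$ and $\Omega$. The \emph{flag game} $\mathcal{F}(Y,\Omega)$ is turn-based. Its positions are the pairs $(R,f)$ of a region $R\subseteq S$ and a \emph{flag} $f\in\{0,1\}$, where $f=0$ is allowed only if $R$ is young. A \emph{step} from $(R,f)$ proceeds as follows.
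\begin{enumerate}
\item Player~1 \emph{submits} one of her region moves at $R$. If $f=0$, it must not be long. (She can always submit $\langle R,\bot_1\rangle$.)
\item Player~2 either \emph{accepts} it, or \emph{preempts} it with one of his region moves whose target is not later. The accepted or preempting move is \emph{executed} and leads to a region $R'$.
\item Player~2 chooses the next position $(R',f')$. The flag may fall from $1$ to $0$ only if the passage from $R$ to $R'$ is a renewal.
\end{enumerate}
Intuitively, flag $0$ asks player~1 to let time pass, and flag $1$ asks her for a renewal. Accordingly, a step is a \emph{tick} if
\begin{description}
\item[(T0)] $f=0$ and a short move is accepted, or
\item[(T1)] $f=1$ and the step is a renewal.
\end{description}
A step is an \emph{advance} unless the executed move is instant or the submitted move is short and is preempted. Player~1 wins a play if all of the following hold.
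\begin{description}
\item[(W1)] All regions of the play are contained in $Y$.
\item[(W2)] If there are infinitely many acceptances, then there are infinitely many ticks.
\item[(W3)] If there are infinitely many renewals and infinitely many advances, then the largest priority seen infinitely often is even.
\end{description}
For safety we take $\Omega\equiv0$. Then (W3) always holds and advances play no role.

\head{Mapping runs to plays.}
A sequence of flags $f_0,f_1,\dots$ is \emph{legal} for a run if $f_n=1$ whenever $\reg(s_n)$ is not young, and if the flag falls only at renewals. Suppose also that player~1 proposes no long move while the flag is $0$. Then the run \emph{induces} a play through the positions $(\reg(s_n),f_n)$, in which she submits the region moves of her proposals. Step $n$ is an acceptance if she is blamed for round $n$. Otherwise it is a preemption by the region move of player~2.

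\subsection{Lifting Spoiling Strategies of Player~2}

The flag game gives player~2 control of the flag, and with it the power to forbid long moves. We show that this costs player~1 no winning state.

\begin{lemma}[From the timed game to the flag game]\label{lem:lift}
If player~1 can enforce $\safe(Y)\cap\tdb(\parity(\Omega))$ from $s$, then she wins $\mathcal{F}(Y,\Omega)$ from every position $(\reg(s),f)$.
\end{lemma}
\begin{proof}
Suppose she does not win from $(\reg(s),f)$. Finite turn-based games with $\omega$-regular conditions are determined~\cite{BL69}, so player~2 has a winning strategy $\tau$ from this position. Let $\pi$ be any player-1 strategy in $\A$. We build a run from $s$ consistent with $\pi$, together with a play consistent with $\tau$, such that both visit the same regions.

In round $n$, let $\langle\Delta,a\rangle$ be a move in the support of $\pi$, and let $(R,f_n)$ be the current position. If $f_n=0$ and the move is long, we submit the \emph{substitute} $\langle R^+,\bot_1\rangle$. It is available because the long move passes through $R^+$. Otherwise we submit the region move of $\langle\Delta,a\rangle$. We extend the run according to the answer of $\tau$.
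\begin{enumerate}
\item[(a)] If $\tau$ accepts a move that is not a substitute, player~2 proposes $\langle\Delta,\bot_2\rangle$ and player~1 wins the tie. She is blamed.
\item[(b)] If $\tau$ accepts a substitute, player~2 proposes $\langle\mu(s_n),\bot_2\rangle$. This move is executed, since $\mu(s_n)<1-\age(s_n)\le\Delta$.
\item[(c)] If $\tau$ preempts, player~2 realizes the preempting move with a delay $\Delta'\le\Delta$ and wins any tie. This is possible because its target is not later than $\reg(s_n+\Delta)$. If the preempting move is short, we take
\[
\Delta'=\begin{cases}
\min\{\Delta,\,2^{-n},\,\mu(s_n)\}&\text{if the submitted move is short,}\\
\mu(s_n)&\text{if the submitted move is long.}
\end{cases}
\]
In the first line $\Delta'=0$ only if $\Delta=0$, and then $R=R^+$. So the target is $R^+$ in both lines.
\end{enumerate}
In each case $s_{n+1}$ lies in the next region of the play, and $\tau$ supplies the next flag. The run and the play have the same renewals. The construction has two further properties.
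\begin{enumerate}
\item[(i)] \emph{If $f_n=0$ and step $n$ is not a tick, then $t_n\le2^{-n}$.} Indeed, either the executed move is instant, or a short move is preempted by a short move.
\item[(ii)] \emph{If step $n$ is an advance and falls under (b) or (c), then $\age(s_n)+t_n\ge1/2$.} Under (b) we have $t_n=\mu(s_n)$. Under (c) the submitted move must be long, and the executed move is either long, or short with delay $\mu(s_n)$.
\end{enumerate}

The play violates one of (W1)--(W3). If it violates (W1), then the run leaves $Y$.

Suppose it violates (W2), so that there are infinitely many acceptances and finitely many ticks. Steps under (b) are ticks. Hence (a) occurs infinitely often, and the run is not in $\blameless_1$. The flag falls only at ticks, so it is eventually constant. If it is eventually $1$, there are finitely many renewals, and the run converges by Lemma~\ref{lem:age}(1). If it is eventually $0$, the run converges by~(i). Thus the run is not in $\tdb(\parity(\Omega))$.

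Suppose it violates (W3). Then the run is not in $\parity(\Omega)$, and there are infinitely many renewals and advances. If (a) occurs infinitely often, the run is not in $\blameless_1$ either. Otherwise it diverges, by (ii) and Lemma~\ref{lem:age}(2). In both cases it is not in $\tdb(\parity(\Omega))$.

So no strategy $\pi$ enforces $\safe(Y)\cap\tdb(\parity(\Omega))$ from $s$.\qed
\end{proof}

\subsection{Memory Requirement in the Flag Game}

Write $\Inf(X)$ and $\Fin(X)$ for the conditions that the set of edges $X$ is visited infinitely often and finitely often. A \emph{Rabin condition} is a finite disjunction of \emph{pairs} $\Inf(X)\wedge\Fin(X')$. In a finite turn-based game, a player with a Rabin condition has a single positional strategy that wins from all her winning vertices~\cite{Kla94,Zie98}.

\begin{lemma}[Strategies in the flag game]\label{lem:rabin}
Let $\Omega$ have priorities in $\{0,\dots,d\}$ and let $k=\lfloor d/2\rfloor$. Player~1 has a pure strategy with $k+1$ memory states, updated once per step, that wins $\mathcal{F}(Y,\Omega)$ from all her winning positions. In particular, for $d\le1$ it is positional.
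\end{lemma}
\begin{proof}
Add to the positions a register $m\in\{0,\dots,k\}$, initially $0$. In a step from a region of priority $p$, let $j=\max\{m,\lfloor p/2\rfloor\}$. If the step is a tick, give it the \emph{mark} $j$ and set $m:=0$. Otherwise set $m:=j$. The register restricts no move, so it suffices to express the winning condition as a Rabin condition on this product.

Let $P=\bigvee_{j=0}^k\big(\Inf(\Omega=2j)\wedge\Fin(\Omega>2j)\big)$ be the parity condition. The conjunction of (W2) and (W3) is
\[
\big(\Inf(\text{tick})\vee\Fin(\text{acceptance})\big)\wedge
\big(P\vee\Fin(\text{renewal})\vee\Fin(\text{advance})\big).
\]
Expand it into six disjuncts. Since $\Fin(X)\wedge\Fin(X')=\Fin(X\cup X')$, each of them is a Rabin condition, except for $\Inf(\text{tick})\wedge P$. We claim that
\[
\Inf(\text{tick})\wedge P\iff\bigvee_{j=0}^k\big(\Inf(\text{mark }j)\wedge\Fin(\Omega>2j)\big).
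\]
Suppose there are infinitely many ticks, and $2j$ is the largest priority seen infinitely often. Then the first tick at or after any sufficiently late occurrence of $2j$ has mark $j$. Conversely, a mark $j$ at a tick other than the first shows that $2j$ or $2j+1$ has occurred since the previous tick. So the $j$-th disjunct implies that there are infinitely many ticks and that $2j$ is the largest priority seen infinitely often.

Finally, to account for (W1), replace the steps from each position outside $Y$ by a self-loop that is an acceptance and not a tick.\qed
\end{proof}

\subsection{Memoryless Strategies for Safety Objectives}

A winning strategy in the flag game copes with every legal sequence of flags. We obtain different controllers from it by supplying the flags in different ways.

\begin{theorem}[Optimal memory for safety]\label{thm:safety}
Let $\A$ be a well-formed timed automaton game and $Y$ a union of regions. Player~1 has a pure receptive strategy of each of the following kinds that enforces $\safe(Y)$ from every state of $\sure(\safe(Y))$.
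\begin{enumerate}
\item A memoryless strategy, whose region move at $s$ depends only on $\reg(s)$ and on whether $\age(s)\ge1/2$.
\item A region controller with two memory states.
\item If $|C|\le1$, a memoryless region controller.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\sigma_Y$ and $\sigma_S$ be the positional strategies of Lemma~\ref{lem:rabin} for $\mathcal{F}(Y,0)$ and $\mathcal{F}(S,0)$. By Lemmas~\ref{lem:enforce} and~\ref{lem:lift}, $\sigma_Y$ wins from every position $(\reg(s),f)$ with $s\in\sure(\safe(Y))$. By well-formedness and Lemma~\ref{lem:lift}, $\sigma_S$ wins from all positions. Let $\sigma$ agree with $\sigma_Y$ on the winning positions of $\mathcal{F}(Y,0)$, and with $\sigma_S$ elsewhere. A play consistent with $\sigma$ never leaves these winning positions once it has entered them. Hence \emph{every} play consistent with $\sigma$ satisfies (W2).

All three strategies compute a flag $f_n$ in round $n$ and realize the region move $\sigma(\reg(s_n),f_n)$. They realize short moves with delay $\mu(s_n)$, and other moves by any fixed measurable rule. If the flags are legal, the induced play is consistent with $\sigma$, so runs from $\sure(\safe(Y))$ stay in $Y$. It remains to define legal flags and to prove receptiveness.

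We claim that the strategy is receptive if its flags are legal and satisfy:
\begin{description}
\item[(F1)] if $f_n=1$, then $\age(s_n)\ge1/2$;
\item[(F2)] if step $n$ is a tick of type (T0) and not a renewal, then $f_{n+1}=1$.
\end{description}
Suppose player~1 is blamed infinitely often. By (W2) there are infinitely many ticks. Then there are infinitely many renewals. Otherwise, a tick after the last renewal would be of type (T0); by (F2) and legality the flag would be $1$ ever after, and no further tick could occur. Moreover, every tick satisfies $\age(s_n)+t_n\ge1/2$, by the choice of delay for (T0) and by (F1) for (T1). So the run diverges by Lemma~\ref{lem:age}(2), which proves the claim.

\begin{enumerate}
\item Let $f_n=1$ iff $\age(s_n)\ge1/2$. The strategy is memoryless, and (F1) holds by definition. Legality and (F2) follow from~\eqref{eq:age} and $\age(s)+\mu(s)\ge1/2$.

\item The controller stores a bit $g_n$, with $g_0=0$. Let $f_n=1$ iff $g_n=1$ or $\reg(s_n)$ is not young. Let $g_{n+1}=1$ iff round $n$ is not a renewal, and either $f_n=1$ or player~1 is blamed for a short move. Her region move is determined by $g_n$ and $\reg(s_n)$, so this is a region controller. Legality and (F2) hold by definition, and (F1) follows from~\eqref{eq:age} by induction on $n$.

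\item Let $f_n=1$ iff $\age(s_n)>0$. These flags are legal and depend only on the current region. Since (F1) may fail, we prove receptiveness directly. Suppose a run converges and player~1 is blamed infinitely often. If it had finitely many renewals, the flag would eventually be $1$ and there would be finitely many ticks, contrary to (W2). So by Lemma~\ref{lem:age}(2) there is $N$ with $\age(s_n)+t_n<1/2$ for all $n\ge N$. From round $N$ on, therefore, all regions are young, no long move is executed, and player~1 is blamed only for instant moves.

Consider $n\ge N$ with $f_n=1$, and let $R=\reg(s_n)$. The only clock is positive, so $R=R^+$ and there is no instant move. Thus step $n$ is a preemption with target $R$. As $R$ is the earliest target, the same move also preempts $\sigma(R,0)$. We may therefore replace all flags from round $N$ on by $0$ and obtain a play from $(\reg(s_N),0)$ that is still consistent with $\sigma$. It has infinitely many acceptances and no tick, contrary to (W2).\qed
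\end{enumerate}
\end{proof}

\subsection{Memory Requirement of Region Controllers for Safety Objectives}

Pure region strategies are known to need memory~\cite{CP11}. The next example is a variant of the game used there. It lets the plant interrupt every delay, and as a result randomization cannot replace the bit.

\begin{example}\label{ex:region}
The game $\mathcal{B}$ has one location, no invariant, and clocks $x,y$, with $c_y\ge1$. It has three self-loops:
\begin{itemize}
\item an action $a$ of player~1, with guard $x=0$, which resets $y$;
\item for $i=1,2$, an action $b_i$ of player~$i$, with guard $x>0$, which resets $x$.
\end{itemize}
Let $Y=\{y<1\}$, and let $s_0$ be the state $x=y=0$.

Let player~1 propose $\langle1/2-y,b_1\rangle$ if $y<1/2$. If $y\ge1/2$, let her propose $\langle0,b_1\rangle$ when $x>0$ and $\langle0,a\rangle$ when $x=0$. From $s_0$ this keeps $y\le1/2$. After she is blamed for $b_1$, the next move for which she can be blamed is $a$. Two executions of $a$ are at least $1/2$ time units apart. So the strategy is receptive, and $s_0\in\sure(\safe(Y))$.\qed
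\end{example}

\begin{theorem}[One bit is necessary for region controllers]\label{thm:regionlower}
For every number of clocks $|C|\ge2$ there are a well-formed game, a union of regions $Y$ and a state $s_0\in\sure(\safe(Y))$ with the following property. Against every memoryless region controller, pure or randomized, player~2 and the scheduler can give $\safe(Y)\cap(\td\cup\blameless_1)$ probability $0$ from $s_0$.
\end{theorem}
\begin{proof}
Take Example~\ref{ex:region}. Any further clocks start inactive and are never reset. Let $R$ be the region $x=0<y<1$, and let $q$ be the probability that the controller proposes an instant move in $R$.

Suppose $q=0$. Player~2 always proposes $\langle1,\bot_2\rangle$. Almost surely $a$ is never executed while $0<y<1$, so a run that stays in $Y$ converges. Then all but finitely many rounds last less than $1$ and are blamed on player~1.

Suppose $q>0$. In round $n$ player~2 proposes $\langle2^{-n},b_2\rangle$ if $x=0$ and $\langle0,b_2\rangle$ otherwise, and he wins all ties. The run converges. Assume that it stays in $Y$. If it visits $R$ infinitely often, then almost surely player~1 proposes delay $0$ at infinitely many of these visits, and she is blamed each time. Otherwise, note that every state with $y>0$ lies in $R$ or is followed by a state in $R$. So eventually $y=0$ forever, and also $x=0$, because $x\le y$ throughout. From then on every round has duration $0$ and is blamed on player~1.\qed
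\end{proof}

\begin{remark}[Blame must be observed]\label{rem:blame}
In $\mathcal{B}$, no pure strategy whose region moves depend only on the regions met so far is receptive and winning from $s_0$, whatever its memory. Suppose there were one, and consider the run in which all its moves are executed. This run is safe and divergent, so it contains no long move and infinitely many executions of $a$. Now let player~2 allow the instant moves, and preempt each short move by his copy of it ($b_2$ for $b_1$, and $\bot_2$ for $\bot_1$) with delay at most $2^{-n}$. The same regions are met, time converges, and player~1 is blamed infinitely often. The strategy of Theorem~\ref{thm:safety}(1), in contrast, does not observe blame.
\end{remark}

\section{Randomized Strategies for Parity Objectives}\label{sec:parity}

Pure strategies can require infinite memory already for reachability~\cite{CHP08}, so in this section we allow randomization. The guarantee, including its clause on blame, will hold with probability~1 and not on every run.

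\subsection{Strategies with Memory Independent of the Clocks}

We use L\'evy's conditional Borel--Cantelli lemma in the following form~\cite[Chapter~2]{HH80}. Let $(\mathcal{H}_n)$ be a filtration, and let $Z_n\in[0,1]$ be $\mathcal{H}_{n+1}$-measurable. Then almost surely $\sum_nZ_n<\infty$ iff $\sum_n\mathbb{E}[Z_n\mid\mathcal{H}_n]<\infty$.

\begin{theorem}[Memory sufficient for parity]\label{thm:parity}
Let $\A$ be a well-formed timed automaton game, and let $\Omega$ have priorities in $\{0,\dots,d\}$. Player~1 has a strategy with $\lfloor d/2\rfloor+1$ memory states that almost surely enforces $\tdb(\parity(\Omega))$ from every state of $\sure(\parity(\Omega))$. Its only random choices are delays drawn uniformly from intervals.
\end{theorem}
\begin{proof}
Let $\sigma$ be the strategy of Lemma~\ref{lem:rabin} for $\mathcal{F}(S,\Omega)$. Player~1 follows $\sigma$ with the legal flags given by $f_n=1$ iff $\age(s_n)\ge1/2$. She stores only the memory of $\sigma$. She realizes a short move with a delay drawn uniformly from $(0,w_n)$, where $w_n=1-\age(s_n)$, and we call such a round \emph{random}. She realizes other moves by a fixed measurable rule. By Lemmas~\ref{lem:enforce} and~\ref{lem:lift}, every run from $\sure(\parity(\Omega))$ induces a play that satisfies (W2) and (W3).

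Fix a player-2 strategy and a scheduler. Let $\mathcal{H}_n$ be generated by the run up to $s_n$ and by the proposal of player~2 in round $n$, whose delay we call $\eta_n$. In a random round, given $\mathcal{H}_n$, player~1 is blamed with probability $p_n=\min\{1,\eta_n/w_n\}$. The duration is the minimum of $\eta_n$ and the uniform delay, so
\[
t_n\le w_np_n\le p_n,\qquad
\mathbb{E}[t_n\mid\mathcal{H}_n]=w_np_n\Big(1-\frac{p_n}{2}\Big)\ge\frac{w_np_n}{2}.
\]
By L\'evy's lemma, the following two statements hold almost surely.
\begin{enumerate}
\item[(A)] \emph{If player~1 is blamed for finitely many random rounds, then the random rounds have finite total duration.} Indeed, the sum of $p_n$ over these rounds is then finite, and $t_n\le p_n$.
\item[(B)] \emph{If the run converges, then player~1 is blamed for finitely many random rounds with $\age(s_n)<1/2$.} Indeed, the sum of $\mathbb{E}[t_n\mid\mathcal{H}_n]$ over the random rounds with $\age(s_n)<1/2$ is then finite. In these rounds $w_n>1/2$, so the sum of $p_n$ over them is finite too.
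\end{enumerate}
Consider a run that satisfies (A) and (B).

Suppose it diverges. By Lemma~\ref{lem:age}(1) it has infinitely many renewals. Assume that it has finitely many advances. Accepted short moves are advances, so by (A) the random rounds have finite total duration. A round that is neither random nor an advance has duration $0$. Thus the run converges, a contradiction. Hence there are infinitely many advances, and by (W3) the run lies in $\parity(\Omega)$.

Suppose it converges. By (B) there are finitely many ticks of type (T0). Ticks of type (T1) are renewals with $\age(s_n)\ge1/2$, so there are finitely many of them by Lemma~\ref{lem:age}(2). By (W2) the run lies in $\blameless_1$.\qed
\end{proof}

\begin{remark}[Region controllers for parity]
With the stored flag of Theorem~\ref{thm:safety}(2), the same construction gives a region controller with $2(\lfloor d/2\rfloor+1)$ memory states. Only the convergent case of the proof changes. If there were infinitely many ticks, then (F2) would give infinitely many renewals, as before. By Lemma~\ref{lem:age}(2) the age would eventually stay below $1/2$, and by (B) eventually no short move would be accepted. After the next renewal the flag would stay $0$ and no tick could occur, a contradiction. We leave open whether the factor $2$ is needed for region controllers when $d\ge2$.
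\end{remark}

\subsection{Memory Requirement of Randomized Strategies}

We now show that the bound of Theorem~\ref{thm:parity} is exact. For $d\le1$ there is nothing to prove.

\begin{example}\label{ex:parity}
For $k\ge1$, the game $\mathcal{L}_k$ has one clock $x$ and no invariants. Its locations are $h$, of priority $1$, and, for $1\le j\le k$, a location $q_j$ of priority $2j-1$ and a location $e_j$ of priority $2j$. Every edge resets $x$.
\begin{itemize}
\item Each player has unguarded edges $h\to q_j$ and $e_j\to h$, and edges $q_j\to h$ with guard $x>0$.
\item Player~1 also has edges $q_j\to e_j$ with guard $x=0$.
\end{itemize}
So player~1 can answer the odd priority of $q_j$ only without letting time pass.

She wins from $(h,0)$ as follows. At $(q_j,0)$, if $e_j$ has not been entered during the last time unit, she proposes to enter it immediately. In all other cases she proposes to leave the current location at $x=1$, going from $h$ to $q_1$ and from any other location to $h$. Executed moves of the second kind are at least one time unit apart, and so are those of the first kind for each fixed $j$. Hence she is blamed finitely often in every convergent run.

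In a divergent run no stay in a location exceeds one time unit, so some $q_j$ is entered infinitely often. For every such $j$, the location $e_j$ is entered infinitely often too. Otherwise player~1 would eventually always propose $q_j\to e_j$ at $(q_j,0)$, and player~2 could prevent it only by repeating $\langle0,\bot_2\rangle$ forever. So the run satisfies the parity objective. By Lemma~\ref{lem:enforce}, $(h,0)\in\sure(\parity(\Omega))$.\qed
\end{example}

\begin{theorem}[Memory necessary for parity]\label{thm:paritylower}
In the well-formed one-clock game $\mathcal{L}_k$, whose priorities are $1,\dots,2k$, every finite-memory strategy that almost surely enforces $\tdb(\parity(\Omega))$ from $(h,0)$ has at least $k+1$ memory states. This holds for arbitrary distributions over delays and actions.
\end{theorem}
\begin{proof}
Let $\pi$ be such a strategy. Call a memory state $m$ \emph{good} if $\pi$, started with memory $m$, almost surely enforces the objective from $(h,0)$. The initial memory state is good. Player~2 always knows the memory state, since it is a function of the run so far. The scheduler will resolve all ties in his favor.

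For $1\le j\le k$ and $0<\varepsilon\le1$, an \emph{episode} $(j,\varepsilon)$ is the following behavior of player~2, from $(h,0)$ until the next return to $(h,0)$. He first moves to $q_j$ with delay $0$. At $(q_j,0)$ he proposes $q_j\to h$ with delay $\varepsilon$. At $q_j$ with $x>0$, and at $e_j$, he moves to $h$ with delay $0$.

An episode lasts at most $\varepsilon$ time units. It fails to end only if player~1 repeats $\langle0,\bot_1\rangle$ forever at $(q_j,0)$, which is losing. So an episode started in a good memory state ends almost surely. Every memory state in which it ends with positive probability is good, because the objective does not depend on finite prefixes. Let $p(m,j)$ be the probability that, in an episode $(j,\varepsilon)$ started with memory $m$, the first proposal of player~1 at $q_j$ has delay $0$. It does not depend on $\varepsilon$, which she has not yet seen.

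Form a graph on the good memory states. It has an edge from $m$ to $m'$ with label $j$ if, for some $\varepsilon$, the episode $(j,\varepsilon)$ leads from $m$ to $m'$ with positive probability. Let $M_k$ be a bottom strongly connected component of this graph. For $j=k-1,\dots,0$, let $M_j$ be a bottom strongly connected component of the subgraph on $M_{j+1}$ formed by the edges with labels at most $j$. Then
\[
\emptyset\ne M_0\subseteq M_1\subseteq\dots\subseteq M_k,
\]
and episodes with index at most $j$ almost surely lead from $M_j$ to $M_j$. It suffices to show that all $k$ inclusions are strict. Fix $j\ge1$.

First, $p(m^*,j)=0$ for some $m^*\in M_j$. Otherwise, start in $M_j$ and play the episodes $(j,2^{-n})$ for $n=1,2,\dots$. Time converges. In each episode player~1 is blamed with conditional probability at least $\min_{m\in M_j}p(m,j)>0$. So she is almost surely blamed infinitely often, which contradicts goodness.

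Now suppose that $M_{j-1}=M_j$. From any memory state in this set, player~2 can almost surely steer the memory to $m^*$ by episodes with index less than $j$: for each memory state other than $m^*$, he fixes an episode that with positive probability reduces the distance to $m^*$ along edges with labels less than $j$. (For $j=1$ the set is $\{m^*\}$ and no steering is needed.) Let him alternate forever between steering to $m^*$ and playing the episode $(j,1)$.

In each of these episodes $(j,1)$, the first proposal of player~1 at $q_j$ almost surely has positive delay. So $e_j$ is not entered, and either she is blamed or one time unit passes. Almost surely, then, the largest priority seen infinitely often is $2j-1$, and the run is divergent or player~1 is blamed infinitely often. Such a run is not in $\tdb(\parity(\Omega))$, which again contradicts goodness.

Hence $|M_k|\ge k+1$.\qed
\end{proof}

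\end{document}
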